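\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Eigenvalues and coverings by stable sets]{Eigenvalues of Schr\"odinger
operators and coverings by stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hassannezhad's upper bound for the eigenvalues of a
Schr\"odinger operator $L=\Delta_g+q$ on a compact manifold, in terms of the
min-conformal volume and of integrals of $q$. No decomposition into capacitors
is used. A greedy choice of balls covers the manifold by sets on which
$L-\lambda_k(L)$ is nonnegative, and the bound follows by summing over a
partition of unity. The only results quoted are the min-max principle, Rellich's
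theorem and the Bishop--Gromov inequality. The argument gives explicit
constants, and the potential enters only through its mean value.
\end{abstract}

\subjclass[2020]{58J50, 35P15, 47A75}
\keywords{Schr\"odinger operator, eigenvalue, upper bound, min-conformal volume,
stable set, partition of unity}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

The subject of this paper is the conformal upper bound for the eigenvalues of
Schr\"odinger operators obtained in \cite{H2}. We derive it directly from
textbook facts.

\medskip
\noindent\textit{\large Schr\"odinger operators.}
Throughout, $(M,g)$ is a compact Riemannian manifold without boundary, of
dimension $m\geq2$ (see Remarks \ref{rem:one} and \ref{rem:neumann} for these
conventions). We write $\mu_g$ for its volume measure and $\Delta_g\geq0$ for its
Laplacian. For $q\in C^0(M)$, the eigenvalues of $L=\Delta_g+q$, repeated with
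multiplicity, are denoted by $\lambda_1(L)\leq\lambda_2(L)\leq\cdots$. They obey
Weyl's law
\begin{equation}\label{weyl}
\lambda_k(L)\sim 4\pi^2\omega_m^{-\frac2m}
\left(\frac{k}{\mu_g(M)}\right)^{\frac2m}\qquad(k\to\infty),
\end{equation}
where $\omega_m$ is the volume of the Euclidean unit ball.

The first eigenvalue is at most the mean value of $q$. El Soufi and Ilias
\cite{EI} bounded the second one by that mean value plus a term involving the
conformal volume. For $q=0$ and arbitrary $k$, Korevaar \cite{Kor} proved that
$\lambda_k\,\mu_g(M)^{2/m}\leq Ck^{2/m}$, with $C$ depending on the conformal
class $[g]$. Grigor'yan and Yau \cite{GY}, and then Grigor'yan, Netrusov and Yau
\cite{GNY}, developed his construction into a decomposition theorem for metric
measure spaces and applied it to Schr\"odinger operators. Hassannezhad
\cite{H1,H2} separated the dependence on $[g]$ from the dependence on $k$ by
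means of the \emph{min-conformal volume}
\[
V([g])=\inf\{\mu_{g_0}(M)\,:\,g_0\in[g],\ \mathrm{Ric}_{g_0}\geq-(m-1)g_0\}.
\]
With $q^\pm=\max\{\pm q,0\}$, her result reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{H2}}]\label{thm:H}
There are constants $\alpha_m\in(0,1)$, $B_m$ and $C_m$, determined by $m$, such
that for all $(M,g)$, all $q\in C^0(M)$ and all $k\geq1$,
\begin{align*}
\lambda_k(\Delta_g+q)\leq{}&
\frac{\alpha_m^{-1}\int_Mq^+d\mu_g-\alpha_m\int_Mq^-d\mu_g}{\mu_g(M)}\\
&+B_m\left(\frac{V([g])}{\mu_g(M)}\right)^{\frac2m}
+C_m\left(\frac{k}{\mu_g(M)}\right)^{\frac2m}.
\end{align*}
\end{thm}

The proof in \cite{H2} looks for $k$ disjoint capacitors, each carrying a
definite share of the measure $(\lambda_k-q)^+\mu_g$. Their existence is the hard
part. It is taken from \cite{H1}, where the annuli of \cite{GNY} are combined
with a second construction, due to Colbois and Maerten \cite{CM}. Every proof
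that we know of a bound of this kind goes through such a decomposition, and the
theorem of \cite{GNY} remains the tool in later work, for instance in \cite{Kok}
and \cite[Theorem 1]{Yu}.

Grigor'yan, Nadirashvili and Sire \cite{GNS} showed that the sign of $q$ is
irrelevant. Their theorem is equivalent to
\[
\lambda_k(\Delta_g+q)\leq\frac{\int_Mq\,d\mu_g}{\mu_g(M)}
+C([g])\left(\frac{k-1}{\mu_g(M)}\right)^{\frac2m}.
\]
They reduce this to the estimate of \cite{GNY} by studying an extremal problem
for the potential.

We prove the following statement without any of these results.

\begin{thm}\label{thm:main}
Set $B_m=\pi^2e^4m^2$ and $C_m=25e^{10}\omega_m^{2/m}B_m$. For all $(M,g)$, all
$q\in C^0(M)$ and all $k\geq1$,
\begin{equation}\label{main}
\lambda_k(\Delta_g+q)\leq\frac{\int_Mq\,d\mu_g}{\mu_g(M)}
+B_m\left(\frac{V([g])}{\mu_g(M)}\right)^{\frac2m}
+C_m\left(\frac{k-1}{\mu_g(M)}\right)^{\frac2m}.
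\end{equation}
\end{thm}

Theorem \ref{thm:H} follows with any $\alpha_m\in(0,1)$, because
$q\leq\alpha_m^{-1}q^+-\alpha_mq^-$. So does the bound for positive operators
\cite[Theorem 1.2]{H2}, where the mean value of $q$ is nonnegative and appears
with a factor $A_m>1$. For a connected orientable surface of genus $\gamma$,
uniformization and the Gauss--Bonnet formula give $V([g])\leq4\pi\gamma$, whence:

\begin{cor}
On a compact connected orientable surface $(\Sigma,g)$ of genus $\gamma$,
\[
\lambda_k(\Delta_g+q)\,\mu_g(\Sigma)\leq
\int_\Sigma q\,d\mu_g+4\pi B_2\gamma+C_2(k-1).
\]
\end{cor}

An inequality of the form \eqref{main}, with other constants, can also be
reached by combining the reduction of \cite{GNS} with the capacitors of
\cite{H2}; Kokarev \cite{Kok} makes the analogous observation for the conformal
volume. Our contribution is thus the proof.

\medskip
\noindent\textbf{The method.}
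Call a set \emph{stable} if $L-\lambda_k(L)$ is nonnegative on it. There cannot
be $k$ disjoint unstable sets. We locate an unstable set at the smallest scale,
cover it by slightly smaller balls, delete those balls, and repeat. After fewer
than $k$ rounds, what is left is stable at unit scale. This covers $M$ by stable
sets, and we add up the stability inequalities over a partition of unity
$\sum f_j^2=1$. The sum involves $q$ only through $\int_Mq\,d\mu_g$, so we never
have to bound the mass of an individual piece from below. It was this lower
bound that required the decomposition theorems.

Several ingredients are borrowed. Selecting disjoint unstable regions by scale
is familiar from minimal hypersurfaces of bounded index; see the induction on the
index of Chodosh, Ketover and Maximo \cite{CKM} and the stability radius of Song
\cite{So}. Summing a quadratic form over a partition $\sum f_j^2=1$ is the IMS
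localization method \cite[Section 3.1]{CFKS}, and such a partition is applied to
positive operators in \cite[Section 5]{GNY} and \cite{H2}. The passage from the
Dirichlet energy to the conformally invariant $m$-energy is as in \cite{Kor,H1}.

\medskip
\noindent\textit{\large Bakry--\'Emery Laplacians.}
For $\phi\in C^2(M)$, let $\Delta_\phi=\Delta_g+\nabla_g\phi\cdot\nabla_g$ act on
$L^2(e^{-\phi}d\mu_g)$. Theorem \ref{thm:main} also recovers
\cite[Theorem 1.3]{H2}.

\begin{cor}\label{cor:BE}
For every $\phi\in C^2(M)$ and every $k\geq1$,
\[
\lambda_k(\Delta_\phi)\leq\frac{\|\nabla_g\phi\|_{L^2(\mu_g)}^2}{4\mu_g(M)}
+B_m\left(\frac{V([g])}{\mu_g(M)}\right)^{\frac2m}
+C_m\left(\frac{k-1}{\mu_g(M)}\right)^{\frac2m}.
\]
\end{cor}

The estimates of \cite{H2} involving $\|\nabla_g\phi\|_\infty$ concern a
different invariant and are not considered here.

\section{Preliminaries and technical tools}

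Fix $q$ and $k$, and put $\lambda=\lambda_k(\Delta_g+q)$. Fix also $g_0\in[g]$
with $\mathrm{Ric}_{g_0}\geq-(m-1)g_0$. The distance $d$ and the open balls
$B(x,r)$ always refer to $g_0$, with $d=\infty$ between different components. We
write $\mu_0=\mu_{g_0}$, and $2B=B(x,2r)$ when $B=B(x,r)$. The symbol $\nabla$
without a subscript refers to $g$.

\medskip
\noindent\textbf{Volume comparison.}
Let $v(r)$ be the volume of a ball of radius $r$ in hyperbolic $m$-space. The
Bishop--Gromov inequality \cite[Section III.4]{Cha} states that
$\mu_0(B(x,r))/v(r)$ is nonincreasing in $r$ and at most $1$. Since
$t\leq\sinh t\leq te^t$, we have
$\omega_mr^m\leq v(r)\leq\omega_mr^me^{mr}$. Hence, for $x\in M$ and $0<r\leq1$,
\begin{equation}\label{BG}
\mu_0(B(x,2r))\leq a\,\mu_0(B(x,r/2)),\qquad \mu_0(B(x,5r))\leq b\,r^m,
\end{equation}
where $a=(4e^2)^m$ and $b=(5e^5)^m\omega_m$.

\medskip
\noindent\textbf{Stable sets.}
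For a Lipschitz function $f$ on $M$, let
\[
Q(f)=\int_M\big(|\nabla f|^2+(q-\lambda)f^2\big)\,d\mu_g.
\]
A subset $U$ of $M$, not necessarily open, is \emph{stable} if $Q(f)\geq0$ for
every Lipschitz $f$ that vanishes outside $U$. Otherwise it is \emph{unstable}.
Subsets of stable sets are stable.

\begin{lemma}\label{lem:stable}
\begin{enumerate}[(i)]
\item There are no $k$ pairwise disjoint unstable sets.
\item All balls of sufficiently small radius are stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such sets would carry Lipschitz functions $h_1,\dots,h_k$ with $Q(h_i)<0$
and $h_ih_j=0$ for $i\neq j$. Since $\nabla h_i=0$ almost everywhere on
$\{h_i=0\}$, we have $Q(\sum t_ih_i)=\sum t_i^2Q(h_i)$. Thus $Q$ is negative
definite on a space of dimension $k$, and the min-max principle gives
$\lambda_k(\Delta_g+q)<\lambda$, a contradiction.

(ii) Otherwise there are functions $h_i$ with $\|h_i\|_{L^2}=1$ and $Q(h_i)<0$
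that vanish outside balls whose radii tend to $0$. They are bounded in $H^1(M)$,
so by Rellich's theorem a subsequence converges in $L^2$ to a function of
norm~$1$. This is impossible, because $h_i\to0$ in measure.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a finite list of balls $D_j=B(x_j,r_j)$, $1\leq j\leq n$, covering $M$,
such that
\begin{enumerate}[(I)]
\item $2D_j\setminus(D_1\cup\dots\cup D_{j-1})$ is stable for every $j$;
\item $\sum_j r_j^{-m}\mu_0(2D_j)\leq a\,\mu_0(M)+ab\,(k-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build the list in rounds, starting from the empty list. At the start of a
round, let $\Omega$ be the part of $M$ not yet covered. Let $r$ be the largest of
the numbers $1,\frac12,\frac14,\dots$ such that
\begin{equation}\label{scale}
\Omega\cap B(y,2r)\ \text{ is stable for every } y\in M.
\end{equation}
It exists by Lemma \ref{lem:stable}(ii).
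\begin{itemize}
\item If $r<1$, then \eqref{scale} fails for $2r$, so $\Omega\cap B(x,4r)$ is
unstable for some $x$. Put $S=B(x,4r)$.
\item If $r=1$, put $S=M$. This round will be the last.
\end{itemize}
Choose a maximal set $Y\subset S$ of points at mutual distances at least $r$; it
is finite by compactness. Append the balls $B(y,r)$, $y\in Y$, to the list in any
order. They cover $S$ by the maximality of $Y$, and they satisfy (I) by
\eqref{scale}.

In a round with $r<1$, the unstable set $\Omega\cap S$ is uncovered before the
round and covered after it. These sets are therefore pairwise disjoint, and by
Lemma \ref{lem:stable}(i) there are at most $k-1$ such rounds. So a round with
$r=1$ is reached, and then $M$ is covered.

In each round the balls $B(y,r/2)$, $y\in Y$, are disjoint, and they lie in
$B(x,5r)$ when $r<1$. By \eqref{BG}, the contribution of the round to (II) is
\[
\sum_{y\in Y}r^{-m}\mu_0(B(y,2r))\leq a\,r^{-m}\sum_{y\in Y}\mu_0(B(y,r/2))\leq
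\begin{cases}ab&\text{if }r<1,\\ a\,\mu_0(M)&\text{if }r=1.\end{cases}
\]
Adding up the rounds gives (II).
\end{proof}

\noindent\textbf{A partition of unity.}
We have not bounded the multiplicity of this covering. The next lemma, which
amounts to using spherical coordinates, needs no such bound.

\begin{lemma}\label{lem:partition}
Let $\eta_1,\dots,\eta_n:M\to[0,1]$ be Lipschitz functions with
$\max_j\eta_j\equiv1$. There are Lipschitz functions $f_1,\dots,f_n$ such that
$f_j$ vanishes on $\{\eta_j=0\}\cup\bigcup_{i<j}\{\eta_i=1\}$ and
\[
\sum_jf_j^2=1,\qquad
\sum_j|\nabla f_j|^2\leq\Big(\frac{\pi m}{4}\Big)^2
\Big(\sum_j|\nabla\eta_j|^m\Big)^{\frac2m}\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $\theta_j=\frac\pi2\eta_j^{m/2}$, which is Lipschitz because $m\geq2$. Define
\[
u_0=1,\qquad u_j=u_{j-1}\cos\theta_j,\qquad f_j=u_{j-1}\sin\theta_j.
\]
Then $f_j$ vanishes where required, and $u_n\equiv0$. Moreover,
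\[
f_j^2+u_j^2=u_{j-1}^2,\qquad
|\nabla f_j|^2+|\nabla u_j|^2=|\nabla u_{j-1}|^2+u_{j-1}^2|\nabla\theta_j|^2.
\]
Summed over $j$, both identities telescope. They give $\sum_jf_j^2=1$ and
\[
\sum_j|\nabla f_j|^2=\sum_ju_{j-1}^2|\nabla\theta_j|^2
=\Big(\frac{\pi m}{4}\Big)^2\sum_ju_{j-1}^2\,\eta_j^{m-2}\,|\nabla\eta_j|^2.
\]
As $0\leq u_{j-1}\leq1$, this finishes the proof when $m=2$. When $m>2$, the
inequality $\sin\theta_j\geq\frac2\pi\theta_j=\eta_j^{m/2}$ yields
\[
u_{j-1}^2\,\eta_j^{m-2}\leq\big(u_{j-1}^2\,\eta_j^m\big)^{1-\frac2m}
\leq\big(f_j^2\big)^{1-\frac2m}.
\]
By H\"older's inequality for sums and $\sum_jf_j^2=1$,
\[
\sum_j\big(f_j^2\big)^{1-\frac2m}|\nabla\eta_j|^2
\leq\Big(\sum_j|\nabla\eta_j|^m\Big)^{\frac2m}.\qedhere
\]
\end{proof}

\section{Eigenvalues of Schr\"odinger operators}

\begin{proof}[Proof of Theorems \ref{thm:H} and \ref{thm:main}]
Take the balls $D_j$ of Lemma \ref{lem:cover} and set
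\[
\eta_j=\min\big\{1,\ \big(2-d(x_j,\cdot)/r_j\big)^+\big\}.
\]
This function equals $1$ on $D_j$, vanishes outside $2D_j$, and satisfies
$|\nabla_{g_0}\eta_j|_{g_0}\leq1/r_j$. The $m$-energy is conformally invariant,
so (II) gives
\begin{equation}\label{energy}
\sum_j\int_M|\nabla\eta_j|^md\mu_g
=\sum_j\int_M|\nabla_{g_0}\eta_j|_{g_0}^m\,d\mu_0
\leq a\,\mu_0(M)+ab\,(k-1).
\end{equation}
The $D_j$ cover $M$, so Lemma \ref{lem:partition} applies. Each $f_j$ vanishes
outside the stable set in (I), and therefore
\[
0\leq\sum_jQ(f_j)
=\int_M\sum_j|\nabla f_j|^2\,d\mu_g+\int_Mq\,d\mu_g-\lambda\,\mu_g(M).
\]
By Lemma \ref{lem:partition}, H\"older's inequality and \eqref{energy},
\begin{align*}
\lambda-\frac{\int_Mq\,d\mu_g}{\mu_g(M)}
&\leq\Big(\frac{\pi m}{4}\Big)^2\frac1{\mu_g(M)}
\int_M\Big(\sum_j|\nabla\eta_j|^m\Big)^{\frac2m}d\mu_g\\
&\leq\Big(\frac{\pi m}{4}\Big)^2
\left(\frac{a\,\mu_0(M)+ab\,(k-1)}{\mu_g(M)}\right)^{\frac2m}.
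\end{align*}
Take the infimum over $g_0$ and use $(s+t)^{2/m}\leq s^{2/m}+t^{2/m}$. This is
\eqref{main}, with $B_m=(\pi m/4)^2a^{2/m}$ and $C_m=b^{2/m}B_m$. Since
$q\leq2q^+-\frac12q^-$, Theorem \ref{thm:H} holds with $\alpha_m=\frac12$.
\end{proof}

\begin{rem}
We have not optimized the constants. Still, the bound
$\omega_m^{2/m}\leq2\pi e/m$ shows that $C_m\leq50\pi^3e^{15}m$, while by
\eqref{weyl} any admissible $C_m$ is at least $2\pi m/e$. So $C_m$ has the best
possible order of growth in the dimension.
\end{rem}

\begin{rem}\label{rem:one}
The assumption $m\geq2$ is implicit in \cite{H2} and cannot be dropped from
Theorem \ref{thm:H}. On a fixed circle, take $q\leq0$ with $\int q=-A$, supported
within distance $1/A$ of a point $p$. If $f(p)=0$, then
$f(x)^2\leq d(x,p)\int f'^2$, so $\int(f'^2+qf^2)\geq0$. Hence
$\lambda_2(\Delta_g+q)\geq0$, whereas the claimed upper bound tends to $-\infty$
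as $A\to\infty$.
\end{rem}

\begin{rem}\label{rem:neumann}
The proof also covers the Neumann problem on a bounded Lipschitz domain $W$ of a
complete manifold with $\mathrm{Ric}_{g_0}\geq-(m-1)g_0$, for $g\in[g_0]$. One
obtains \eqref{main} on $W$, with $\mu_0(W)$ in place of $V([g])$ and a larger
$B_m$. Work on $\overline W$ with the ambient distance, and replace
$\mu_0(2D_j)$ in (II) by $\mu_0(2D_j\cap W)$. Only the estimate for the last
round changes. If a point $z$ lies in $B(y,2)$, then
$B(y,\frac12)\subset B(z,\frac52)\subset B(y,\frac92)$. By the Bishop--Gromov
inequality, this happens for at most $N=v(\frac92)/v(\frac12)$ points $y\in Y$.
That round therefore contributes at most $N\mu_0(W)$.
\end{rem}

\section{Eigenvalues of Bakry--\'Emery Laplacians}

\begin{proof}[Proof of Corollary \ref{cor:BE}]
We use the classical conjugation, as in \cite{H2}. The map
$u\mapsto e^{\phi/2}u$ is an isometry from $L^2(\mu_g)$ onto
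$L^2(e^{-\phi}d\mu_g)$, and an integration by parts gives
\[
\int_M|\nabla(e^{\phi/2}u)|^2e^{-\phi}d\mu_g
=\int_M\big(|\nabla u|^2+qu^2\big)d\mu_g,
\qquad q=\tfrac12\Delta_g\phi+\tfrac14|\nabla\phi|^2.
\]
Hence $\lambda_k(\Delta_\phi)=\lambda_k(\Delta_g+q)$. Since
$\int_M\Delta_g\phi\,d\mu_g=0$, the corollary is \eqref{main} for this $q$.
\end{proof}

\end{document}
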